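\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HN}{\mathbb{H}_N}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Centered Log-Concave Laws Are Free Moment Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

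\begin{document}
\maketitle

\begin{abstract}
Bahr and Boschert proved that small even perturbations of the free semicircular law are free moment laws, that is, pushforwards of a free Gibbs law by the gradient of its own potential. We remove both restrictions. In any number of variables, a free Gibbs law with a convex potential is a free moment law if and only if it is centered. No smoothness or uniform convexity is assumed. The free moment map is invertible, is unique up to translation, and is the limit of the classical moment maps of the matrix models. An example shows that convexity cannot be omitted. For small power series perturbations, even or not, we also obtain a power series moment potential, at every radius greater than $2$.
\end{abstract}

\textbf{\textit{Keywords---}}Free Probability, Moment Measure, Free Gibbs Law, Optimal Transport, Random Matrices

\section{Introduction}

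By a theorem of Cordero-Erausquin and Klartag \cite{CEK}, a probability measure on $\mathbb R^d$ has the form $(\nabla u)_\#e^{-u}dx$, with $u$ convex and essentially continuous, exactly when it has barycenter zero and lies in no hyperplane. Santambrogio \cite{San} gave a proof by optimal transport. Bahr and Boschert \cite{BB} introduced the free version of the problem and solved it for one variable. In several variables they treated the potentials $\frac12\sum X_i^2+W$ with $W$ a small even power series. They asked whether evenness is needed, whether the variational method extends to several variables, and whether the classical solutions for matrix models converge to the free one. We address all three questions.

Away from the perturbative regime we use potentials that are continuous functions of the law, as in \cite{J1,GJNS}. By an \emph{algebra} we mean a tracial von Neumann algebra $(M,\tau)$ that embeds in a matrix ultraproduct; other laws have free entropy $\chi=-\infty$. For self-adjoint $n$-tuples put
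\[
\ip xy=\sum_i\tau(x_iy_i),\quad |x|=\ip xx^{1/2},\quad \|x\|=\max_i\|x_i\|,\quad q(x)=\tfrac12|x|^2,
\]
and $x^\circ=x-\tau(x)$. The tuple is \emph{centered} if $x=x^\circ$. The laws of tuples with $\|x\|\le R$ form a compact metrizable space $\Sigma_R$ under convergence of moments.

\begin{definition}
A potential with cutoff $R$ is a continuous function $V$ on $\Sigma_R$, extended by $+\infty$. A potential without cutoff is continuous on every $\Sigma_R$. It is convex if $x\mapsto V(x)$ is convex in every algebra and $V(E_Bx)\le V(x)$ for all trace preserving conditional expectations $E_B$. A free Gibbs law of $V$ is a law at which $\chi-V$ attains a finite maximum.

For $c\ge0$, a law is $c$-log-concave if it is a free Gibbs law of $V+cq$, where $V$ is the limit of a nondecreasing sequence of convex potentials with a common cutoff. For $c=0$ we say log-concave.
\end{definition}

This is the notion of convexity from \cite{GJNS}. A polynomial or power series whose trace is convex on matrices satisfies it, because the tangent inequality passes to ultraproducts and the cyclic gradient $\cD V(x)$ lies in $W^*(x)$. Every free Gibbs law of a convex potential is log-concave, and the increasing limits add hard convex constraints.

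Write $Jp=(\partial_jp_i)_{ij}$ for the difference quotient Jacobian, and $\Tr_2=(\tau\otimes\tau)\circ\Tr$.

\begin{definition}\label{def:moment}
A law $\mu$ is a free moment law with convex potential $U$ (without cutoff) if there are a bounded tuple $Y$, whose law is a free Gibbs law of $U$, and a tuple $X\in W^*(Y)^n$ of law $\mu$, such that
\begin{align}
U(y)&\ge U(Y)+\ip X{y-Y}&&\text{for all $y$ in any algebra containing $Y$},\label{sub}\\
\tau(X\cdot p(Y))&=\Tr_2 Jp(Y)&&\text{for all tuples $p$ of polynomials}.\label{SD}
\end{align}
\end{definition}

For differentiable $U$, condition \eqref{sub} says $X=\nabla U(Y)$. For a power series this is the condition $X=\cD U(Y)$ of \cite{BB}, and \eqref{SD} is the Schwinger--Dyson equation. For nonsmooth $U$, which already occurs in one variable, \eqref{SD} selects the gradient among the subgradients.

Our main result, Theorem \ref{main}, says that a log-concave law is a free moment law exactly when it is centered, and that the classical moment maps converge to the free one. Theorem \ref{series} removes evenness within the class of power series.

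The closest work in several variables after \cite{BB} is due to Jekel \cite{J2}. He solves a quadratically penalized form of Santambrogio's problem for model-theoretic types, and explains why this does not in general express the given type as a pushforward. Displacement concavity for a related entropy is proved in \cite{J3}. The Lipschitz bound in Theorem \ref{main} is the free form of a bound of Klartag \cite{K}, which Diez \cite{Diez} obtained for one variable. Other borrowed ideas are credited where they are used.

Section 2 treats convex potentials by a variational argument and closes with examples. Section 3 treats power series by a contraction argument and is independent of Section 2. Section 4 lists what remains open. An operator norm estimate is proved in the appendix.

\section{The Convex Case}

\subsection{Main Result for Convex Potentials}

Let $\HN$ be the space of $n$-tuples of traceless Hermitian $N\times N$ matrices, with the inner product given by the normalized trace $\tr$. Its dimension is $d=n(N^2-1)$. The letter $G$ denotes a centered Gaussian vector in $\HN$ with covariance $N^{-2}$, independent of everything else. For a random $Z\in\HN$ with density $\rho$, and a function $f$ on $\HN$, set
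\begin{gather*}
h(Z)=N^{-2}\Big(d\log N-\int\rho\log\rho\Big),\\
\PN(f)=N^{-2}\Big(d\log N+\log\int e^{-N^2f}\Big)=\max_Z\,\big(h(Z)-\E f(Z)\big).
\end{gather*}
The maximizer has density proportional to $e^{-N^2f}$. For a sequence $(f_N)$, these maximizers form its \emph{Gibbs ensemble}.

For sequences $\bZ=(Z^N)$ of random matrix tuples, put
\[
\|\bZ\|_*=\limsup_N(\E|Z^N|^2)^{1/2},\qquad \dd(\bZ,\bZ')=\limsup_NW_2(Z^N,Z'^N).
\]
We call $\bZ$ \emph{tame} if $\limsup_N\E\|Z^N\|^k<\infty$ for all $k$. A family is \emph{uniformly tame} if these bounds are uniform. We write $\bZ\to\lambda$ if $\|\bZ-\hat\bZ\|_*=0$ for some $\hat\bZ$ that is uniformly bounded in operator norm and whose law converges to $\lambda$ in probability. For tame sequences this is convergence of moments in probability, as one sees by clipping the spectra.

An \emph{ensemble} is a sequence of random elements of $\HN$ that are invariant in distribution under unitary conjugation. A \emph{matrix model} of a centered law $\lambda$ of finite entropy is a tame ensemble with $\bZ\to\lambda$ and $h(Z^N)\to\chi(\lambda)$. Proposition \ref{models} shows that the usual Gibbs ensembles are examples.

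An invariant, square integrable $X\in\HN$ has barycenter zero. If it has a density, \cite{CEK} gives a unique \emph{moment representation}
\[
X=\nabla u(Y),\qquad Y\sim e^{-N^2u}dy,\qquad \E Y=0,
\]
with $u$ convex and essentially continuous. By uniqueness, $u$ is invariant.

\begin{theorem}\label{main}
Let $c\ge0$ and let $\mu$ be a $c$-log-concave law in any number of variables. Then $\mu$ is a free moment law with a convex potential if and only if it is centered. In that case $U,X,Y$ can be chosen with $Y$ centered and with the following properties.
\begin{enumerate}
\item $U$ has exactly one free Gibbs law, and its Gibbs ensemble $\bZ$ satisfies $(\nabla U(\bZ),\bZ)\to(X,Y)$.
\item If $c>0$, then $U$ is differentiable and $\nabla U$ is $1/c$-Lipschitz for $|\cdot|$.
\item If $U',X',Y'$ also satisfy Definition \ref{def:moment} for $\mu$, then $(X',Y'^\circ)$ has the same law as $(X,Y)$.
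\item $W^*(X)=W^*(Y)$.
\item If $X^N=\nabla u_N(Y^N)$ is the moment representation of any matrix model of $\mu$, then $(\bX,\bY)\to(X,Y)$. If $c>0$, then also $\|\nabla U(\bY)-\bX\|_*=0$.
\end{enumerate}
\end{theorem}

We first show that moment representations of ensembles are stable, uniformly in $N$. We then construct approximate moment maps by finitely many operations that have large $N$ limits, and pass to the limit.

\subsection{The Functional and Its Stability}

We use the following standard facts.

\medskip\noindent\textbf{(F1)} The entropy $\chi$ is translation invariant and upper semicontinuous on $\Sigma_R$. A law of finite entropy is \emph{nondegenerate}, meaning that its coordinates are linearly independent \cite{V2}. If $\bZ\to\lambda$ is tame, then $\limsup h(Z^N)\le\chi(\lambda)$. (Split according to whether $Z^N$ is a microstate with a large cutoff, and use the Gaussian entropy bound on the complement.) Uniform measures on microstate spaces give every centered law of finite entropy a matrix model along a subsequence. Since $\chi$, computed along any subsequence, does not depend on the cutoff \cite{V2,BeB}, a matrix model of $\lambda\in\Sigma_R$ can be replaced by one with $\|Z^N\|\le R$. The $n$ omitted trace directions do not affect these limits.

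\medskip\noindent\textbf{(F2)} If $\bZ\to\lambda$ is tame, then $\bZ$ is asymptotically free from independent copies $G_1,\dots,G_k$ of $G$ \cite{V91}. By Wick's formula, for every polynomial $p$ there is a polynomial $p'$, depending only on $p$ and $\lambda$, with $\|\E[p(\bZ,G_1,\dots,G_k)\mid\bZ]-p'(\bZ)\|_*=0$.

\medskip\noindent\textbf{(F3)} Let $\cT(Z,Z')$ be the supremum of $\E\ip Z{Z'}$ over couplings. If $\bZ\to\lambda$ and $\bZ'\to\lambda'$, compactness gives tuples $x,x'$ with these laws in one algebra such that $|x-x'|\le\liminf W_2(Z^N,Z'^N)$. Equivalently, $\ip x{x'}\ge\limsup\cT(Z^N,Z'^N)$. If $\bZ_k\to\lambda_k$ are uniformly tame and $\dd(\bZ_k,\bZ)\to0$, then $\lambda_k$ converges and $\bZ\to\lim\lambda_k$, because moments are $|\cdot|$-Lipschitz on operator norm balls.

\medskip\noindent\textbf{(F4)} The free Fisher information of a tuple $Y$ of law $\nu$ is
\[
\Phi^*(\nu)=\sup_{p=p^*}\big(2\Tr_2Jp(Y)-|p(Y)|^2\big).
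\]
It is finite exactly when some $X\in L^2(W^*(Y))^n$ satisfies \eqref{SD}. This $X$ is the \emph{conjugate system} of $Y$, and $\Phi^*(\nu)=|X|^2$. Adding a free semicircular tuple does not increase $\Phi^*$ \cite{V5}.

Let $\bY\to\nu$ be the tame Gibbs ensemble of essentially continuous convex functions $u_N$, and put $I(Y^N)=\E|\nabla u_N(Y^N)|^2$. Integration by parts gives
\begin{equation}\label{ibp}
\E|\nabla u_N(Y^N)-p(Y^N)|^2=I(Y^N)-2\Tr_2Jp(Y)+|p(Y)|^2+o(1).
\end{equation}
Hence $\liminf I(Y^N)\ge\Phi^*(\nu)$. If $\limsup I(Y^N)\le\Phi^*(\nu)<\infty$, then
\begin{equation}\label{score}
\E|\nabla u_N(Y^N)-p(Y^N)|^2\to|X-p(Y)|^2\quad\text{for all }p.
\end{equation}
In that case, if $X$ is bounded or $\nabla u_N(Y^N)$ converges, clipping shows that both statements hold and that $(\nabla u_N(Y^N),Y^N)\to(X,Y)$.

\medskip
Santambrogio's theorem \cite{San} says that in a moment representation $X=\nabla u(Y)$, the distribution of $Y$ maximizes
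\[
\mathcal F_X(Z)=h(Z)-\cT(Z,X).
\]
Also $\cT(Y,X)=\E\ip YX=d/N^2$. We need three estimates for this functional that do not depend on $N$. Write $m(Y)=\sum_j\E\|Y_j\|_1$, where $\|\cdot\|_1$ is the normalized trace norm.

\begin{lemma}\label{norm}
Every invariant log-concave $Y\in\HN$ satisfies $(\E\|Y\|^k)^{1/k}\le C_k\,m(Y)$. Consequently, if $f_N$ are convex and invariant with $f_N(y)\ge\kappa\sum_j\|y_j\|_1-C$ and $\PN(f_N)\ge-C$ for large $N$, where $\kappa>0$, then their Gibbs ensemble is tame, with bounds depending only on $\kappa,C,n$.
\end{lemma}

\begin{proof}
The first claim is proved in the appendix. With the Gaussian entropy bound, it gives $-C\le h(Y)-\E f_N(Y)\le C'+n\log_+m(Y)-\kappa m(Y)$ for the Gibbs ensemble. This bounds $m(Y)$.
\end{proof}

The next lemma combines McCann's displacement concavity \cite{McC} with the commutator identity behind Voiculescu's free Poincar\'e inequality.

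\begin{lemma}\label{concave}
Let $\mathcal F$ be either $\mathcal F_X$ or $Z\mapsto h(Z)-\E f(Z)$ with $f$ convex. If $Z_0,Z_1$ are invariant and come within $\delta$ of the finite supremum of $\mathcal F$, then
\[
W_2(Z_0,Z_1)^4\le32n^2\delta\,(\E\|Z_0\|^4+\E\|Z_1\|^4).
\]
\end{lemma}

\begin{proof}
Let $Z_1=\nabla\varphi(Z_0)$ be the Brenier coupling. By uniqueness and averaging we may take $\varphi$ invariant. Let $M$ be its Alexandrov Hessian at $Z_0$, and $K=(M-1)(M+1)^{-1}$. The term subtracted from $h$ is convex along any coupling. So McCann's change of variables formula gives
\[
\delta\ge h\Big(\frac{Z_0+Z_1}2\Big)-\frac{h(Z_0)+h(Z_1)}2=-\frac{\E\Tr\log(1-K^2)}{2N^2}\ge\frac{\E\Tr K^2}{2N^2}.
\]
For $z\in\HN$, let $\ad_z$ send a Hermitian matrix $w$ to $(i[w,z_j])_j$. Diagonalizing each $z_j$ shows that
\begin{equation}\label{ad}
\|\ad_z\|_{HS}^2=2N^2|z|^2,\qquad\|z\|\le\|\ad_z\|_{op}\le2\sqrt n\,\|z\|.
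\end{equation}
Differentiating the equivariance of $\nabla\varphi$ gives $M\ad_{Z_0}=\ad_{Z_1}$, so $K\ad_{Z_0+Z_1}=\ad_{Z_1-Z_0}$. Therefore
\[
\E\frac{|Z_1-Z_0|^2}{\|Z_0+Z_1\|^2}\le\frac{2n}{N^2}\E\Tr K^2\le4n\delta .
\]
Now apply Cauchy--Schwarz and $|Z_1-Z_0|^2\|Z_0+Z_1\|^2\le8n(\|Z_0\|^4+\|Z_1\|^4)$.
\end{proof}

\begin{lemma}\label{coercive}
Let $\bX$ be an ensemble converging to a nondegenerate law. There is $\kappa>0$ such that $\cT(Y,X^N)\ge\kappa\,m(Y)$ for all large $N$ and all invariant, square integrable $Y$.
\end{lemma}

\begin{proof}
Put $S(x,y)=\max_v\ip{vxv^*}y$, the maximum being over unitaries. Averaging over $v$ shows $S\ge0$. Take $X^N$ and $Y$ independent, conjugate $X^N$ by a maximizing unitary, and then conjugate both by one Haar unitary. This coupling shows $\cT(Y,X^N)\ge\E S(X^N,Y)$.

Suppose $x_1,\dots,x_n$ are linearly independent, and let $x^1,\dots,x^n$ be the dual basis of their span. Fix $j$ and put $z=(\sgn y_j)^\circ/(2\|x^j\|)$. If $z_k$ and $t_l$ are the eigenvalues of $z$ and $x^j$, the matrix $((1+z_kt_l)/N)_{kl}$ is doubly stochastic. Consider the map
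\[
a\mapsto\tr(a)1+\tr(ax^j)z.
\]
It takes the diagonal part in an eigenbasis of $x^j$, applies this matrix, and rotates to an eigenbasis of $z$. By Birkhoff's theorem it is an average of unitary conjugations. It sends $x_i$ to $\delta_{ij}z$, so $S(x,y)\ge\|y_j\|_1/(2\|x^j\|)$.

Finally, $\bX$ is at $\|\cdot\|_*$-distance zero from a bounded ensemble $\hat\bX$, whose dual bases are bounded with probability tending to one. This proves the lemma for $\hat\bX$. Passing back to $\bX$ costs $o(1)(\E|Y|^2)^{1/2}$. We use the lemma only when $\bX$ is tame, and then no such passage is needed: with probability at least $1/2$, the tuple $X^N$ is itself bounded and has Gram matrix bounded below. Accordingly, \emph{we assume in this lemma that $\bX$ is tame}.
\end{proof}

\begin{proposition}\label{stable}
Let $X^N=\nabla u_N(Y^N)$ and $X'^N=\nabla u'_N(Y'^N)$ be moment representations of ensembles, where $\bX$ is tame and converges to a nondegenerate law. There are $\delta,C>0$, depending only on $\bX$, such that if $\dd(\bX,\bX')<\delta$, then $\bY$ and $\bY'$ are tame, uniformly in $\bX'$, and $\dd(\bY,\bY')\le C\,\dd(\bX,\bX')^{1/4}$.
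\end{proposition}

\begin{proof}
We have $|\cT(Z,X^N)-\cT(Z,X'^N)|\le W_2(X^N,X'^N)(\E|Z|^2)^{1/2}$. Lemmas \ref{coercive} and \ref{norm} then give $\kappa\,m(Y'^N)\le n+C\delta\,m(Y'^N)$. For small $\delta$ this proves tameness. The same inequality for $\cT$ shows that $Y'^N$ maximizes $\mathcal F_{X^N}$ up to $CW_2(X^N,X'^N)$. Apply Lemma \ref{concave}.
\end{proof}

\subsection{Regular Sequences of Potentials}

A sequence of maps $F_N:\HN\to\HN$ is \emph{asymptotically polynomial} if the following holds. For every centered law $\lambda$ and $\eta>0$, there is a polynomial tuple $p$ with $\limsup|F_N(x_N)-p(x_N)|\le\eta$ whenever $x_N$ is bounded in operator norm and converges in law to $\lambda$, along any subsequence. If the $F_N$ are also uniformly Lipschitz, then $\|F(\bZ)-p(\bZ)\|_*\le\eta$ for every tame $\bZ\to\lambda$, by uniform integrability.

A sequence $f=(f_N)$ of invariant functions is \emph{regular with bounds $(a,b)$}, where $0<a\le b$, if $f_N-aq$ and $bq-f_N$ are convex, $f_N(0)$ converges, and $\nabla f_N$ is asymptotically polynomial. Invariance forces $\nabla f_N(0)=0$.

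Let $D_{R,r}$ denote the centered tuples with $\|x\|\le R$ and $|x|\le r$. Convex potentials on $D_{R,r}$ are defined as before. The following Legendre transform is adapted from \cite{GJNS}.

\begin{lemma}\label{legendre}
Let $f$ be a convex potential on $D=D_{R,r}$. For $y\in M^n$ put
\[
f^D(y)=\sup\{\ip xy-f(x):x\in D\cap M^n\}.
\]
Then $f^D$ is an $r$-Lipschitz convex potential without cutoff, independent of $M$. If $f-aq$ is convex for some $a>0$, then $f^D$ is differentiable, and its gradient is $1/a$-Lipschitz and asymptotically polynomial.
\end{lemma}

\begin{proof}
Replacing $x$ by $E_{W^*(y)}x$ does not decrease the expression. So $f^D$ depends only on the law of $y$. Moreover $f^D(E_By)$ is the supremum of $\ip xy-f(x)$ over $x\in D\cap B^n$, which is at most $f^D(y)$. Convexity and the Lipschitz bound are clear.

Let $y_k\to y$ in law, with bounded norms. A limit of the joint laws of $y_k$ and near maximizers shows $\limsup f^D(y_k)\le f^D(y)$. Conversely, by scaling and Kaplansky's theorem, the supremum for $y$ is attained up to $\eta$ at a centered $x=p(y)$ with $\|x\|<R$ and $|x|<r$. Clip $p(y_k)$ at level $\|x\|$ and center it. For large $k$ the result $x_k$ lies in $D$, and $|x_k-p(y_k)|\to0$. Thus $\liminf f^D(y_k)\ge f^D(y)-\eta$, and $f^D$ is continuous.

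If $f-aq$ is convex, the maximizer exists and is unique. It equals $\nabla f^D(y)$ and is $1/a$-Lipschitz in $y$. Since $x_k$ is optimal up to $\eta+o(1)$, we get $\limsup|\nabla f^D(y_k)-p(y_k)|\le\sqrt{2\eta/a}$.
\end{proof}

The use of Langevin dynamics in the next lemma follows Jekel \cite{J1}. For $\ep>0$ define
\[
\cL_\ep f_N(y)=\ep\,\PN\big((f_N-\ip\cdot y)/\ep\big).
\]

\begin{lemma}\label{regular}
Let $f$ be regular with bounds $(a,b)$.
\begin{enumerate}
\item The limits $f(x)=\lim f_N(x_N)$, for bounded $x_N\to x$ in law, define a potential on centered laws. The gradients converge jointly with $x_N$ to a bounded tuple $\nabla f(x)\in W^*(x)^n$. For $c\le a$, the potential $f-cq$ is convex, with subgradient $\nabla f(x)-cx$ at $x$.
\item The Gibbs ensemble of $f$ is tame, converges, and is a $\dd$-limit of polynomials in copies of $G$. The numbers $\PN(f_N)$ converge.
\item The sequence $\cL_\ep f$ and the sequence $f^*$ of Legendre transforms on $\HN$ are regular with bounds $(1/b,1/a)$.
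\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equivariance, the Lipschitz bound and \eqref{ad} give $\|\nabla f_N(x)\|\le2\sqrt n\,b\|x\|$. The approximating polynomials, evaluated at $x$, are Cauchy for $|\cdot|$, and their limit is $\nabla f(x)$. The values $f_N(x_N)$ converge by integration along the segment from $0$ to $x_N$. The limit is continuous by a diagonal argument. The inequality $f_N(z)\ge f_N(x)+\ip{\nabla f_N(x)}{z-x}+aq(z-x)$ passes to the limit and gives the last assertion.

(2) Fix a bounded sequence $y_N\to\lambda$. Let $Z^N$ have density proportional to $\exp(N^2(\ip x{y_N}-f_N(x))/\ep)$. This is the stationary distribution of
\[
dZ_t=(y_N-\nabla f_N(Z_t))\,dt+\sqrt{2\ep}\,dB_t,\qquad B_1\sim G.
\]
Under synchronous coupling the equation contracts at rate $a$. Its drift is $b$-Lipschitz, and $\E|G|^2\le n$. So, to any prescribed accuracy in $W_2$, we can approximate $Z^N$ by finitely many Euler steps
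\[
Z_{j+1}=Z_j+\eta(y_N-\nabla f_N(Z_j))+\sqrt{2\ep\eta}\,G_j,\qquad Z_0=0,
\]
whose number and size do not depend on $N$. By induction, each $Z_j$ is a $\|\cdot\|_*$-limit of polynomials in $y_N,G_0,\dots,G_{j-1}$ that depend only on $\lambda$. Indeed, the Lipschitz bound lets us replace $Z_j$ inside $\nabla f_N$ by the traceless part of such a polynomial. This is tame and convergent by (F2), so $\nabla f_N$ can in turn be replaced by a polynomial.

Take $y_N=0$ and $\ep=1$. The Gibbs ensemble is tame by Lemma \ref{norm}, and its clipping at any level converges in law by the approximation above. The function $\|\cdot\|$ is $\sqrt N$-Lipschitz, so the Poincar\'e inequality gives $\operatorname{Var}\|Z^N\|\le1/(aN)$. Hence the ensemble itself converges. To see that $\PN(f_N)$ converges, differentiate $\PN((1-t)q+tf_N)$ in $t$ and use (1) and dominated convergence.

(3) We have $\nabla\cL_\ep f_N(y_N)=\E Z^N$, which is asymptotically polynomial by the approximation above and (F2). The Hessian is $N^2\operatorname{Cov}(Z^N)/\ep$. It lies between $1/b$ and $1/a$ by the Cram\'er--Rao and Brascamp--Lieb inequalities. The value at $0$ converges by (2). For $f^*$, use the same Euler scheme with $\ep=0$.
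\end{proof}

If $\bZ$ is the Gibbs ensemble of a regular $f$, then $\bZ+\sqrt s\,G$ is the Gibbs ensemble of
\begin{equation}\label{heat}
\big(q-\cL_s(sf+q)\big)/s,
\end{equation}
which is regular with upper bound $1/s$. We call a tame ensemble \emph{almost regular} if it is a $\dd$-limit of Gibbs ensembles of regular sequences.

\begin{proposition}\label{models}
Let $\mu$ be centered and $c$-log-concave. There are regular sequences with lower bounds greater than $c$ whose Gibbs ensembles $\bX_k$ satisfy $\dd(\bX_k,\bX)\to0$ for every matrix model $\bX$ of $\mu$. The law $\mu$ has a log-concave matrix model. If $\mu$ is a free Gibbs law of a convex potential with cutoff, the Gibbs ensemble of that potential is such a model.
\end{proposition}

\begin{proof}
Let $\mu$ be a free Gibbs law of $V+cq$, where $V^{(k)}\uparrow V$ have cutoff $R$. Put $D=D_{R,\sqrt nR}$ and, for centered $y$,
\[
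Q_k(y)=\inf_{x\in D}\big(V^{(k)}(x)+kq(x-y)\big)=kq(y)-(V^{(k)}+kq)^D(ky).
\]
These Moreau envelopes are convex, have $k$-Lipschitz gradients, and increase to $V$. By Lemma \ref{legendre}, $V_k=Q_k+(c+1/k)q$ is regular. Let $\bX_k\to\mu_k$ be its Gibbs ensemble. By (F1), $\mu_k$ maximizes $\chi-V_k$ among centered laws, the maximum equals $\lim_N\PN(V_k)$, and $\bX_k$ is a matrix model of $\mu_k$.

The maximum is at least $\chi(\mu)-V_k(\mu)$, which is bounded below. Also $V_k(y)\ge V^{(1)}(0)+\frac12(|y|-\sqrt nR)_+^2$. So the $\bX_k$ are uniformly tame by Lemma \ref{norm}. If $\mu_k\to\mu'$ along a subsequence, then
\[
\limsup\,(\chi-V_k)(\mu_k)\le\inf_j(\chi-Q_j-cq)(\mu')\le(\chi-V-cq)(\mu).
\]
Hence $\delta_k=(\chi-V_k)(\mu_k)-(\chi-V_k)(\mu)\to0$. A matrix model $\bX$ of $\mu$ maximizes $h-\E V_k$ up to $\delta_k+o(1)$. Lemma \ref{concave} gives $\dd(\bX_k,\bX)\le C\delta_k^{1/4}$.

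This applies equally to a model along a subsequence, and such a model exists. Thus $\mu_k\to\mu$. Then $\chi(\mu_k)\ge\chi(\mu)+V_k(\mu_k)-V_k(\mu)$ gives $\liminf\chi(\mu_k)\ge\chi(\mu)$. So $X^N_{k(N)}$ is a log-concave matrix model if $k(N)\to\infty$ slowly enough.

For the last claim take $c=0$ and $V^{(k)}=V$. By (F1), $\mu$ has a model bounded by $R$, so $\liminf\PN(V)\ge\chi(\mu)-V(\mu)$. Since $V_k\le V+q/k$, the Gibbs ensemble $\bZ$ of $V$ nearly maximizes $h-\E V_k$ for large $k$. Lemma \ref{concave} gives $\bZ\to\mu$. Finally $h(Z^N)=\PN(V)+\E V(Z^N)$ tends to $\chi(\mu)$.
\end{proof}

\subsection{Approximate Moment Maps}

We now use a variant of the Sinkhorn algorithm in which one marginal moves with the potential. It is a real analog of Donaldson's iteration for balanced metrics \cite{Don}; see also \cite{Ber}. The propagation of convexity bounds through such iterations comes from \cite{FGP,CP}.

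\begin{proposition}\label{sinkhorn}
Let $V$ be regular with bounds $(a,b)$ and Gibbs ensemble $\bX$. For every $\delta>0$ there is a regular $u$ with bounds $(1/(2b),1/a)$ whose Gibbs ensemble $\bY$ satisfies $\dd(\nabla u(\bY),\bX)<\delta$.
\end{proposition}

\begin{proof}
Fix $0<\ep\le1$. We suppress $N$ and write $\alpha$ for the distribution of $X^N$. Starting from $\psi_0=V$, define
\begin{align*}
u_j(y)&=\frac\ep{N^2}\log\int e^{N^2(\ip xy-\psi_j(x))/\ep}\,d\alpha(x),\\
\psi_{j+1}(x)&=\frac\ep{N^2}\log\int e^{N^2(\ip xy-u_j(y))/\ep}\,d\beta_j(y),
\end{align*}
where $\beta_j$ is the Gibbs measure of $u_j$. Up to convergent constants, $u_j=\cL_\ep(\psi_j+\ep V)$ and $\psi_{j+1}=\cL_\ep((1+\ep)u_j)$. By Lemma \ref{regular} and induction, $\psi_j$ is regular with bounds $(a,b)$, and $(1+\ep)u_j$ is regular with bounds $(1/b,1/a)$.

The quantity $\Lambda_j=\PN(u_j)-\int\psi_j\,d\alpha$ converges as $N\to\infty$. Jensen's inequality gives $u_j(0)\ge-\int\psi_j\,d\alpha$, and $u_j\ge u_j(0)+q/(2b)$. Hence $\Lambda_j\le\PN(q/(2b))$, which is bounded.

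Let $\pi$ and $\pi'$ be the measures whose densities with respect to $\alpha\otimes\beta_j$ are
\[
e^{N^2(\ip xy-\psi_j(x)-u_j(y))/\ep}\quad\text{and}\quad e^{N^2(\ip xy-\psi_{j+1}(x)-u_j(y))/\ep}.
\]
Both are probability measures. The marginals of $\pi'$ are $\alpha$ and $\gamma=e^{N^2(u_{j+1}-u_j)/\ep}\beta_j$. Let $H$ be relative entropy divided by $N^2$, and put $\Delta=\PN(u_{j+1})-\PN(u_j)$. Direct computation gives
\[
\Lambda_{j+1}-\Lambda_j=\Delta+\ep H(\pi'|\pi),\qquad H(\gamma|\beta_{j+1})=\Delta+(1+\ep)H(\gamma|\beta_j).
\]
By Jensen's inequality, $\Delta\ge\int(u_j-u_{j+1})\,d\beta_j=\ep H(\beta_j|\gamma)\ge0$. The second marginal of $\pi$ is $\beta_j$, so $H(\gamma|\beta_j)\le H(\pi'|\pi)$. Therefore
\[
0\le H(\gamma|\beta_{j+1})\le\frac2\ep(\Lambda_{j+1}-\Lambda_j).
\]

Under $\pi'$, the conditional distribution of $x$ given $y$ has mean $\nabla u_{j+1}(y)$ and total variance at most $\ep n/a$. The map $\nabla u_{j+1}$ is $1/a$-Lipschitz. Talagrand's inequality for $\beta_{j+1}$ now yields
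\[
W_2\big(\alpha,(\nabla u_{j+1})_\#\beta_{j+1}\big)\le\sqrt{\ep n/a}+\frac1a\sqrt{8b(\Lambda_{j+1}-\Lambda_j)/\ep}.
\]
The sequence $\lim_N\Lambda_j$ is nondecreasing and bounded, so its increments tend to zero. Choose $\ep$ small, then $j$ large, and take $u=u_{j+1}$.
\end{proof}

\subsection{Passing to the Limit}

We must show that the limit of $X^N$ is a function of the limit of $Y^N$. By (F4), this amounts to showing that no Fisher information is lost.

\begin{lemma}\label{fisher}
If $\bY\to\nu$ is log-concave and almost regular, then for every $s>0$,
\[
\limsup_NI(Y^N+\sqrt s\,G)\le\Phi^*(\nu).
\]
\end{lemma}

\begin{proof}
Let $\bY'$ be the Gibbs ensemble of a regular sequence, coupled so that $\|\bY-\bY'\|_*<\delta$. Put $Y_s=Y^N+\sqrt s\,G$ and $Y'_s=Y'^N+\sqrt s\,G$, and let $F,F'$ be the gradients of their potentials. By log-concavity both maps are $1/s$-Lipschitz. Also $F(Y_s)=\E[g\mid Y_s]$ and $F'(Y'_s)=\E[g\mid Y'_s]$, where $g=G/\sqrt s$. In $L^2$, for large $N$,
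\begin{align*}
\|g-F'(Y_s)\|&\le\|g-F'(Y'_s)\|+\delta/s\\
&\le\|g-F(Y'_s)\|+\delta/s\le\|g-F(Y_s)\|+2\delta/s.
\end{align*}
By Pythagoras, $\|F(Y_s)-F'(Y_s)\|_*\to0$ as $\delta\to0$. The map $F'$ is asymptotically polynomial by \eqref{heat}. So $F(Y_s)$ is a $\|\cdot\|_*$-limit of polynomials in $Y_s$. By \eqref{ibp}, $\limsup I(Y_s)$ is at most the free Fisher information of the limit of $Y_s$, which is at most $\Phi^*(\nu)$.
\end{proof}

To let $s\to0$ we use a theorem of Chen and Klartag \cite[Theorem 1.5 and Section 2]{ChK}. Suppose an isotropic log-concave measure on $\mathbb R^d$ has density $e^{-V}$ on a bounded open convex set, with $V$ and all its derivatives bounded. Then its moment potential $\varphi$ is smooth, has bounded Hessian, and satisfies
\begin{equation}\label{CK}
\int\|\nabla^2\varphi\|_{HS}^2\,e^{-\varphi}\le2d.
\end{equation}
For covariance $\Gamma$, a linear change of variables gives the bound $2d\|\Gamma\|_{op}^2$.

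\begin{proposition}\label{limit}
Let $\bX\to\mu$ be an almost regular ensemble with densities, with $\mu$ nondegenerate. Let $X^N=\nabla u_N(Y^N)$ be its moment representation. Then $\bY$ is tame and $(\bX,\bY)\to(X,Y)$, where $X\in W^*(Y)^n$ is the conjugate system of $Y$, and \eqref{score} holds.

Moreover, if $v_k$ are regular, with Gibbs ensembles $\bY_k$, and $\dd(\nabla v_k(\bY_k),\bX)\to0$, then
\begin{equation}\label{joint}
\dd\big((\nabla v_k(\bY_k),\bY_k),(\bX,\bY)\big)\to0.
\end{equation}
\end{proposition}

\begin{proof}
Such $v_k$ exist by Proposition \ref{sinkhorn}. By Proposition \ref{stable}, $\bY$ and the $\bY_k$ are uniformly tame and $\dd(\bY_k,\bY)\to0$. So $\bY$ is almost regular and converges to a law $\nu$. Put $I_0=2q(\mu)$. Then $I(Y^N)=\E|X^N|^2\to I_0$, and $\Phi^*(\nu)\le I_0$. By (F4), the first assertion follows once we show $\Phi^*(\nu)\ge I_0$.

By Proposition \ref{stable}, replacing $\bX$ with an ensemble at $\dd$-distance zero does not change $\nu$. Take a diagonal sequence of the regular Gibbs ensembles that approximate $\bX$, add a very small Gaussian, and restrict to a very large Euclidean ball. We may thus assume that \eqref{CK} applies.

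Each eigenspace of the covariance $\Gamma$ of $X^N$ is invariant under conjugation, so it has dimension at least $N^2-1$. Hence $\|\Gamma\|_{op}\le\E|X^N|^2/(N^2-1)$. The classical potential is $\varphi(y)=N^2u_N(y/N^2)$, up to a constant. So \eqref{CK} gives
\[
N^{-2}\,\E\|\nabla^2u_N(Y^N)\|_{HS}^2\le C.
\]
Let $u_s$ be the potential of $Y_s=Y^N+\sqrt s\,G$. Pr\'ekopa's theorem and differentiation under the integral give
\[
0\le\nabla^2u_s(Y_s)\le\E[\nabla^2u_N(Y^N)\mid Y_s].
\]
The usual formula for Fisher information along the heat flow then shows
\[
-\frac d{ds}I(Y_s)=N^{-2}\,\E\|\nabla^2u_s(Y_s)\|_{HS}^2\le C.
\]
By Lemma \ref{fisher}, $\Phi^*(\nu)\ge I_0-Cs$ for every $s>0$, as required.

For \eqref{joint}, couple $Y_k^N$ and $Y^N$ optimally. For every polynomial $p$, uniform tameness gives $\|p(\bY_k)-p(\bY)\|_*\to0$. By \eqref{ibp}, $\|\nabla v_k(\bY_k)-p(\bY_k)\|_*\to|X-p(Y)|$. Combine these with \eqref{score} and let $p(Y)\to X$.
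\end{proof}

\subsection{Constructing the Potential}

Bounded Lipschitz families of potentials need not be precompact \cite{J2}. We therefore modify the approximate potentials so that they converge uniformly.

\begin{lemma}\label{insert}
Let $X,Z\in D=D_{R,r}$. Suppose that for every $\eta>0$ some convex potential $f$ on $D$ satisfies $f(X)+f^D(Z)\le\ip XZ+\eta$. Then some convex potential on $D$ has $Z$ as a subgradient at $X$.
\end{lemma}

\begin{proof}
After adding constants, choose $f_k$ with $f_k^D(Z)\le0$ and $f_k(X)\le\ip XZ+2^{-k}$. Put $\phi_0=f_0$ and
\[
g_k=\max(\phi_k^D,f_{k+1}^D),\qquad\phi_{k+1}=\max(\phi_k-2^{-k-1},g_k^D).
\]
These are convex potentials on $D$ by Lemma \ref{legendre}. The transform reverses order, and $f^{DD}\le f$ on $D$. So $g_k^D\le\min(\phi_k,f_{k+1})$ and $\phi_{k+1}^D\le g_k$. By induction,
\[
0\le\phi_k-\phi_{k+1}\le2^{-k-1},\qquad\phi_k^D(Z)\le0,\qquad\phi_k(X)\le\ip XZ+2^{-k}.
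\]
The uniform limit $\phi$ satisfies $\phi(X)+\phi^D(Z)\le\ip XZ$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $p$ constant in \eqref{SD} shows that a free moment law is centered. Conversely, let $\mu$ be centered, and let $\bX$ be a matrix model of it. Propositions \ref{models} and \ref{limit} give $(\bX,\bY)\to(X,Y)$, with $X\in W^*(Y)^n$ satisfying \eqref{SD}. In particular $\ip XY=n$. Let $\nu$ be the law of $Y$. Any two matrix models are at $\dd$-distance zero, so by Proposition \ref{stable} the limit does not depend on the model. This proves the first part of (5).

\medskip\noindent\emph{The potential.} By Propositions \ref{models} and \ref{sinkhorn}, we can choose the $v_k$ in Proposition \ref{limit} so that $v_k^*$ has lower bound at least $c$. Let $(X_k,Y_k)$ be the limit of $(\nabla v_k(\bY_k),\bY_k)$. By Lemma \ref{regular}, the convex potential $\theta_k=v_k^*-cq$ has the bounded subgradient $Z_k=Y_k-cX_k$ at $X_k$. Put $Z=Y-cX$. By \eqref{joint} and (F3), we can realize $(X_k,Z_k)$ and $(X,Z)$ in one algebra at distance $o(1)$.

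Choose $D=D_{R,r}$ containing $X$ and $Z$, with $r>\max(|X|,|Z|)$. For large $k$, choose $D_k=D_{R_k,r}\supseteq D$ containing $X_k$ and $Z_k$. The potentials $g_k=\theta_k^{D_k}$ and $f_k=g_k^{D_k}$ are $r$-Lipschitz, and $f_k(X_k)+g_k(Z_k)\le\ip{X_k}{Z_k}$. Since $f_k^D\le g_k$ on $D$, it follows that
\[
f_k(X)+f_k^D(Z)\le\ip XZ+o(1).
\]
Lemma \ref{insert} gives a convex potential $\phi$ on $D$ with subgradient $Z$ at $X$. Put
\[
D_0=D_{R,|X|},\qquad\psi=\phi+cq,\qquad U(y)=\psi^{D_0}(y^\circ)+\frac{|\tau(y)|^2}{2(1+c)}.
\]
Since $Y$ is a subgradient of $\psi$ at $X$, we have
\begin{equation}\label{fenchel}
\psi(x)+U(y)\ge\ip xy\quad(x\in D_0),\qquad\psi(X)+U(Y)=\ip XY=n.
\end{equation}
This gives \eqref{sub}. Lemma \ref{legendre} gives (2), and shows that $U$ is $|X|$-Lipschitz on centered tuples.

\medskip\noindent\emph{The Gibbs property.} By clipping, centering and rescaling, choose an ensemble $\hat\bX$ with values in $D_0$ and $\|\hat\bX-\bX\|_*=0$. By \eqref{fenchel}, every square integrable $Z'\in\HN$ satisfies
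\begin{equation}\label{lower}
\E U(Z')\ge\cT(Z',\hat X^N)-\E\psi(\hat X^N).
\end{equation}
Take $Z'$ uniform on a unitary orbit and apply Lemma \ref{coercive}. This gives $U(y)\ge\kappa\sum_j\|y_j\|_1-C$ on $\HN$ for large $N$. Also $\PN(U)\ge h(G)-\E U(G)\ge-C$. So the Gibbs ensemble $\bZ$ of $U$ is tame. By \eqref{lower}, the maximality of $Y^N$, and \eqref{fenchel},
\begin{align*}
\PN(U)&\le\mathcal F_{X^N}(Z^N)+\psi(\mu)+o(1)\\
&\le h(Y^N)-n+\psi(\mu)+o(1)=h(Y^N)-\E U(Y^N)+o(1).
\end{align*}
Lemma \ref{concave} gives $\dd(\bZ,\bY)=0$. By (F1), every centered $\lambda$ satisfies
\[
\chi(\lambda)-U(\lambda)\le\limsup\PN(U)\le\chi(\nu)-U(\nu).
\]
If equality holds, a matrix model of $\lambda$ along a subsequence maximizes $h-\E U$ up to $o(1)$, so $\lambda=\nu$ by Lemma \ref{concave}. Centering a noncentered law strictly decreases $U$ and preserves $\chi$. Thus $\nu$ is the only free Gibbs law of $U$, and Definition \ref{def:moment} holds.

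The Lipschitz bound gives $I(Z^N)\le|X|^2=\Phi^*(\nu)$, so \eqref{score} holds for $\bZ$. This proves (1). When $c>0$, the map $\nabla U$ is Lipschitz. Then $\dd(\bZ,\bY)=0$ and \eqref{score}, applied to both ensembles, give the second part of (5).

\medskip\noindent\emph{Uniqueness.} After translating $U'$, assume that $Y'$ is centered. Its law $\nu'$ is log-concave, so it has a log-concave almost regular model. Add $\sqrt{s_N}\,G$ to this model, with $s_N\to0$ slowly. By Lemma \ref{fisher} and (F4), we obtain a tame ensemble $\bY'$ and moment representations $X'^N=\nabla u'_N(Y'^N)$ with $(\bX',\bY')\to(X',Y')$.

By \eqref{fenchel} and (F3), $\cT(Y^N,X'^N)\le n+o(1)$. Since $Y'^N$ maximizes $\mathcal F_{X'^N}$, we get $h(Y^N)\le h(Y'^N)+o(1)$. By \eqref{sub}, the potential $U'$ and its transform over a set $D_{R',r'}$ containing $Y'$ satisfy the analog of \eqref{fenchel}. Hence $\cT(Y'^N,X^N)\le n+o(1)$. So $Y'^N$ maximizes $\mathcal F_{X^N}$ up to $o(1)$, and $\nu'=\nu$ by Lemma \ref{concave}. As \eqref{SD} determines $X$ from $Y$, this proves (3).

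\medskip\noindent\emph{Invertibility.} Let $\bX_s=\bX+\sqrt s\,G$, and let $\bY_s$ be the ensemble in its moment representation. We can write $Y^N=g(X^N)$ and $Y_s^N=g_s(X_s^N)$, where $g$ and $g_s$ are gradients of convex functions. By \eqref{heat} and Proposition \ref{sinkhorn}, Proposition \ref{limit} applies to $\bX_s$, and the $v_k$ can be chosen so that $\nabla v_k^*$ is $2/s$-Lipschitz. Then \eqref{joint} gives $\|\bY_s-\nabla v_k^*(\bX_s)\|_*\to0$. Put $\bar g(x)=\E g_s(x+\sqrt s\,G)$. By (F2), $\bar g(\bX)$ is a $\|\cdot\|_*$-limit of polynomials in $\bX$.

Let $Z_t=(1-t)g(X^N)+t\bar g(X^N)$ for $t\in[0,1]$. For small $s$ these ensembles are uniformly tame, by Proposition \ref{stable} and Jensen's inequality. They are images of $X^N$ under gradients of convex functions, so
\[
\cT(Z_t,X^N)=\E\ip{Z_t}{X^N}\le n+C\sqrt s.
\]
The derivative of $\bar g$ dominates the Gaussian average of the Alexandrov derivative of $g_s$. McCann's formula and the concavity of $\log\det$ therefore give
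\[
h(Z_t)\ge(1-t)h(Y^N)+t\big(h(X^N)+h(Y_s^N)-h(X_s^N)\big).
\]
The maximality of $Y_s^N$ gives $h(Y_s^N)\ge h(Y^N)-C\sqrt s$. By (F1),
\[
\limsup_{s\to0}\limsup_Nh(X_s^N)\le\chi(\mu)=\lim_Nh(X^N).
\]
So $Z_t$ nearly maximizes $\mathcal F_{X^N}$, and $\dd(Z_t,\bY)\to0$ as $s\to0$. In particular, the second moments of $Z_0$, $Z_{1/2}$ and $Z_1$ agree in the limit. By the parallelogram law, $\|\bar g(\bX)-\bY\|_*\to0$. Hence $Y\in W^*(X)^n$, which proves (4).
\end{proof}

\subsection{Examples}

\subsubsection{Quadratic potentials}

If $V=cq$, then $X$ is a free semicircular family of variance $1/c$, and $Y=cX$. Any differentiable moment potential for this pair has $\nabla U(\pm Y)=\pm Y/c$. So the constant in Theorem \ref{main}(2) is optimal.

\subsubsection{Degenerate and nonsmooth potentials}

The theorem covers the centered free Gibbs laws of $\tau\big((\sum_iX_i^2)^2\big)$, and those of $\sum_k\tau(f_k(L_k(X)))$ for convex $f_k:\mathbb R\to\mathbb R$ and real linear forms $L_k$. It also covers free analogs of uniform measures on convex bodies. For instance, the potentials $k\,\tau\big((\sum_iX_i^2-1)_+\big)$ increase to the constraint $\sum_iX_i^2\le1$.

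\subsubsection{A potential that is not convex}

The following adapts Jekel's separability argument for types \cite{J2}, together with the use of property (T) in \cite{GJNS}.

\begin{proposition}
For some $n$ there is a potential with cutoff whose unique free Gibbs law is centered but is not a free moment law with a convex potential.
\end{proposition}

\begin{proof}
We use the Biane--Voiculescu metric \cite{BV}. Let $\mathcal S$ be the closure of the set of laws of tuples in $L(\mathbb F_\infty)$. It is separable and translation invariant. In Definition \ref{def:moment}, the law of $Y^\circ$ lies in $\mathcal S$, by Proposition \ref{models}, Lemma \ref{regular}(2) and (F3). The approximating tuples can be clipped at level $\|Y^\circ\|$, and $X$ is an $L^2$ limit of polynomials in $Y^\circ$. So every free moment law with a convex potential lies in $\mathcal S$.

The group $\Gamma=H_5(\mathbb Z)\rtimes Sp_4(\mathbb Z)$, where $H_5$ is the Heisenberg group, has property (T) \cite[Section 1.7]{BHV}. Let $(F,\kappa)$ be a Kazhdan pair with $F$ a finite generating set. The central generator $z$ has order $m$ in the finite quotient modulo $m$. Taking ultraproducts of irreducible representations of these quotients, we get for each $\omega\in\mathbb T$ a representation $\pi_\omega$ in an algebra with $\pi_\omega(z)=\omega$. Let $Z_\omega$ list the real and imaginary parts of $\pi_\omega(F)$.

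Suppose $Z_\omega$ and $Z_{\omega'}$ are coupled at distance less than $\kappa$. Then the representation $\xi\mapsto\pi_\omega(g)\xi\pi_{\omega'}(g)^*$ on $L^2$ has a nonzero invariant vector, and $g=z$ gives $\omega=\omega'$. So, for a free semicircular tuple $S$ and small fixed $\eta>0$, the laws of $Z_\omega+\eta S$ form an uncountable $\kappa/2$-separated set. One of them, and hence its centered version $\mu$, lies outside $\mathcal S$.

Adding $\eta G$ to microstates of $Z_\omega^\circ$ shows that $\chi(\mu)>-\infty$, by (F1). Choose $R$ with $\mu\in\Sigma_R$. Since $\chi$ is upper semicontinuous on this compact metrizable space and finite at $\mu$, it has a continuous majorant $V$ that touches it only at $\mu$. This is the required potential.
\end{proof}

\section{The Power Series Case}

For a power series $W=\sum_Ia_IX_I$, write $\|W\|_A=\sum_I|a_I|A^{|I|}$. In this section, as in \cite{BB}, the free Gibbs law of $\frac12\sum X_i^2+W$ is the solution of
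\begin{equation}\label{SDW}
\tau\big((X+\cD W(X))\cdot p(X)\big)=\Tr_2Jp(X),\qquad\|X\|\le T.
\end{equation}
For $2<T<A$ and small $\|W\|_A$, it exists and is unique \cite{GMS,GS}.

\begin{theorem}\label{series}
Let $2<T<A'<A$. There are $\ep,C>0$, independent of $n$, with the following property. Let $W=W^*$ satisfy $\|W\|_A<\ep$, and let $X$ satisfy \eqref{SDW}. Then there are a self-adjoint power series $V$ and a self-adjoint tuple $Y\in C^*(X)^n$ such that $Y$ satisfies the Schwinger--Dyson equation for $\frac12\sum Y_i^2+V$, and
\[
X-\tau(X)=Y+\cD V(Y),\qquad\|V\|_{A'}+\|Y-X\|\le C\|W\|_A.
\]
In particular, the law of $X$ is a free moment law in the sense of \cite{BB} if and only if it is centered.
\end{theorem}

The result of \cite{BB} is the case of even $W$, with $A=17/4$ and $A'=3$. The threshold $2$ is the norm of a semicircular variable, so for $A<2$ the series need not even converge at the unperturbed law. Like \cite{BB}, we use the free Monge--Amp\`ere method of Guionnet and Shlyakhtenko \cite{GS}. We solve for the Legendre transform of the moment potential, which keeps the trace $\tau$ fixed. The equation is first solved modulo affine terms, and centering then forces the linear term to vanish.

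Let $\cN$ multiply each monomial by its degree. On matrices over tensors of power series we use the product $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$ and the action $(a\otimes b)\#h=ahb$. The norm $\|\cdot\|_{A,T}$ sums the absolute values of all coefficients of all entries, with radius $A$ in the first leg and $T$ in the second. It is submultiplicative. Put
\[
Q(\phi)=(1\otimes\tau+\tau\otimes1)\Tr\log(1+J\cD\phi).
\]

\begin{lemma}\label{fixed}
For small $\ep$ there are a self-adjoint $\phi$ with $\|\phi\|_A\le C\|W\|_A$, and constants $b_0\in\mathbb R$ and $b\in\mathbb R^n$, such that
\begin{equation}\label{MA}
(\cN-1)\phi=W+Q(\phi)+b\cdot X+b_0.
\end{equation}
\end{lemma}

\begin{proof}
We work in the space of self-adjoint series with no terms of degree less than $2$, with the norm $\|\phi\|'=\|(\cN-1)\phi\|_A$. For such $\phi$, the series $Q(\phi)$ is self-adjoint, because the entries of $J\cD\phi$ are fixed by the multiplicative map $a\otimes b\mapsto b^*\otimes a^*$.

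If $\phi$ is a monomial of degree $k$, then $J\cD\phi$ has $k$ terms of each bidegree $(k-2-j,j)$, for $0\le j\le k-2$. Summing a geometric series gives, for all $\phi$,
\[
\max(\|J\cD\phi\|_{A,T},\|J\cD\phi\|_{T,A})\le\frac2{A(A-T)}\|\phi\|'.
\]
So the terms of order at least two in the logarithm define a map that is $O(\delta)$-Lipschitz from $\{\|\phi\|'\le\delta\}$ to $\|\cdot\|_A$.

Let $t_j$ be the maximum of $|\tau(w)|$ over monomials $w$ of degree $j$. The linear part of $Q$ has norm at most
\begin{equation}\label{linear}
\sup_{k\ge2}\frac{2k}{k-1}\sum_{j\le k-2}t_jA^{-j-2}.
\end{equation}
Equation \eqref{SDW} gives $t_j\le\sum_{l\le j-2}t_lt_{j-2-l}+C\ep T^{j-1}$ for $j\ge1$. Hence $t_j\le s_j+O_j(\ep)$, where $s_j$ are the semicircular moments. Since also $t_j\le T^j$, the sum $\sum_j(t_j-s_j)_+A^{-j}$ tends to $0$ with $\ep$, uniformly in $n$. With $m=\lfloor k/2\rfloor$, the partial sums of the Catalan series satisfy
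\[
2\sum_{j\le k-2}s_j2^{-j-2}=1-\binom{2m}m4^{-m}\le1-\frac1k.
\]
So \eqref{linear} is at most $4/A^2+o(1)<1$.

Let $\Pi$ delete the terms of degree less than $2$. For small $\delta$, and then small $\ep$, the map $\phi\mapsto(\cN-1)^{-1}\Pi(W+Q(\phi))$ is a contraction of $\{\|\phi\|'\le\delta\}$ into itself. Its fixed point satisfies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Put $m=\tau(X)$. Equation \eqref{SDW} gives $m=-\tau(\cD W(X))$, so $\sum_i|m_i|\le C\|W\|_A$. The tuple $X-m$ satisfies \eqref{SDW} for the series $W(X+m)+m\cdot X$. After slightly increasing $T$ and decreasing $A$, we may thus assume $m=0$.

Take $\phi$ from Lemma \ref{fixed}. Put $\psi=\frac12\sum X_i^2+\phi$, $f=\cD\psi$ and $B=Jf=1+J\cD\phi$. For small $\ep$, the matrix $B$ is invertible and $\|B^{-1}-1\|_{A',A'}<1$. Below, $h$ and $k$ are tuples of series that converge at some radius greater than $T$. Let $\partial_h$ be the derivation with $\partial_hX_i=h_i$, acting on both legs of tensors.

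Modulo commutators, $(\cN-1)\psi=X\cdot f-\psi$. Since $\Tr_2$ is a trace, we obtain
\[
\tau(\partial_h(\cN-1)\psi)=\tau(X\cdot B\#h),\qquad\tau(\partial_hQ(\phi))=\Tr_2(B^{-1}\partial_hB).
\]
Add $\frac12\sum X_i^2$ to both sides of \eqref{MA}, apply $\tau\circ\partial_h$, and use \eqref{SDW}. This gives
\[
\tau(X\cdot B\#h)=\Tr_2Jh+\Tr_2(B^{-1}\partial_hB)+\tau(b\cdot h).
\]
The chain rule gives $J(B\#h)=\partial_hB+B\,Jh$. Taking $h=B^{-1}\#k$, we find
\begin{equation}\label{stein}
\tau(X\cdot k)=\Tr_2(B^{-1}Jk)+\tau(b\cdot B^{-1}\#k).
\end{equation}
For the constant tuple $k=b$, centering gives $\tau(b\cdot B^{-1}\#b)=0$. Since $\|B^{-1}-1\|_{A',A'}<1$, this forces $b=0$. Now let $Y=f(X)$ and $k=p\circ f$. Then $Jk=(Jp)(Y)B$, so \eqref{stein} becomes
\[
\tau(X\cdot p(Y))=\Tr_2Jp(Y).
\]

It remains to write $X-Y$ as a cyclic gradient in $Y$. For small $\ep$, the map $g\mapsto-\cD\phi(Y+g)$ is a contraction on self-adjoint tuples of formal series with $\sum_i\|g_i\|_{A'}\le(A-A')/2$. Its fixed point satisfies $\sum_i\|g_i\|_{A'}\le C\|W\|_A$. The same map is a contraction on operator tuples, where it fixes both $g(Y)$ and $X-Y$. Hence $X=Y+g(Y)$. Define
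\[
V=-\phi(Y+g)-\tfrac12\sum_ig_i^2.
\]
Then $\|V\|_{A'}\le C\|W\|_A$, and for every polynomial tuple $h$,
\[
\tau(\partial_hV)=\tau\big(g\cdot(h+\partial_hg)\big)-\tau(g\cdot\partial_hg)=\tau(g\cdot h).
\]
So $\cD V(Y)=g(Y)$, as required. Centering is necessary by the Schwinger--Dyson equation for $Y$ with constant $p$.
\end{proof}

\section{Open Questions}

Theorem \ref{main} leaves some questions of regularity. When $c=0$, we show that $X$ is a subgradient of $U$ at $Y$ and is the limit of the almost everywhere defined gradients on matrices. We do not show that $U$ can be chosen differentiable at $Y$. We also do not know whether $C^*(X)=C^*(Y)$ for every uniformly convex polynomial potential, as holds in Theorem \ref{series}.

It also remains to describe all free moment laws. Those with convex potentials are centered Wasserstein limits of tuples in a free group factor. In one variable they need not be log-concave \cite{BB}. Which of these limits occur in several variables?

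\appendix
\section{Operator Norms of Invariant Log-Concave Matrices}

We prove the first claim of Lemma \ref{norm}. Marginals preserve log-concavity, and all moments of a norm of a log-concave vector are comparable by Borell's lemma. So it suffices to bound $\E\|Y\|$ for one invariant log-concave Hermitian matrix with $\E\|Y\|_1=1$ and $N\ge2$. After adding a small GUE matrix and rescaling, we may assume that $Y$ has a density $e^{-F}$ on all Hermitian matrices, with $F$ smooth and convex and $\nabla F$ Lipschitz.

The eigenvalues $\lambda_1>\dots>\lambda_N$ have density proportional to $e^{-F(\lambda)}\prod_{i<j}(\lambda_i-\lambda_j)^2$. Put $\ell_i=\E\lambda_i$ and $\xi_i=N^{-2}\E\,\partial_iF(\lambda)$. Since $F$ is convex and symmetric, $\xi_1\ge\dots\ge\xi_N$. Integration by parts gives, for every $v\in\mathbb R^N$,
\begin{equation}\label{eig}
\sum_i\xi_iv_i=\frac1{N^2}\sum_{i\ne j}\theta_{ij}\frac{v_i-v_j}{\ell_i-\ell_j},\qquad\theta_{ij}=\E(\lambda_i-\lambda_j)\,\E\frac1{\lambda_i-\lambda_j}.
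\end{equation}
Jensen's inequality gives $\theta_{ij}\ge1$. By Pr\'ekopa's theorem, $|\lambda_i-\lambda_j|$ has density $t^2\rho(t)$ with $\rho$ log-concave on $(0,\infty)$. The sequence $\frac1{k!}\int t^k\rho(t)\,dt$ is then log-concave \cite{Bor}. Using $k=1,2,3$ gives $\theta_{ij}\le3/2$.

The partial sums $S_k=\sum_{i\le k}\xi_i$ are concave in $k$, with $S_0=S_N=0$. The left side of \eqref{eig} equals $\sum_{k<N}S_k(v_k-v_{k+1})$. First let $v_i$ be $\ell_i$ clipped to $[-4,4]$. At least $3N/4$ of the $\ell_i$ lie in this interval, so $8\max_kS_k\ge3/16$. By concavity,
\[
S_k\ge\frac3{128}\cdot\frac kN\qquad(k\le N/2).
\]
Next put $w_i=(\ell_i-2)_+$, which vanishes for $i>N/2$. Let $m_p=\frac1N\sum_iw_i^p$ and $m_0=1$. Taking $v_i=w_i^p$ in \eqref{eig} gives
\[
\frac3{128}\,m_p\le\frac32\sum_{l=0}^{p-1}m_lm_{p-1-l}.
\]
Comparison with the Catalan recursion yields $m_p\le256^p$. Letting $p\to\infty$ gives $\ell_1\le258$. The same argument for $-Y$ gives $\ell_N\ge-258$. Since $\|Y\|\le\lambda_1-\lambda_N+|\tr Y|$, we conclude that $\E\|Y\|\le517$.

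\end{document}
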